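\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Assumption}{Assumption}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{H_{\rm int}}
\newcommand{\Li}{\Lambda_{\rm int}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}

\begin{document}

\title{Accuracy and limits of the centre-of-mass Schr\"odinger-Newton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive the Born-Oppenheimer-type equation of Giulini and Gro{\ss}ardt
from the many-particle Schr\"odinger-Newton equation, with an explicit
trace-norm error for the state of the centre of mass. The error is
quadratic in the fluctuations of the body's mass distribution. The bound
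holds for every particle number and internal Hamiltonian, allows mixed
internal states, and needs no spectral gap. We use it to decide between
the two approximation schemes in the literature: for wide wave packets
the competing scheme gives exactly half of the leading finite-size
correction. We also show that strong binding does not suffice for
separation. The centre of mass of an arbitrarily stiff dumbbell becomes
entangled with its orientation, and we derive the equation that governs
both.
\end{abstract}

\section{Introduction}
When can a self-gravitating body be described by a wave-function for its
centre of mass alone? In linear quantum mechanics this is always possible
for an isolated body. It is no longer automatic if gravity is classical
and sourced by expectation values \cite{Carlip,Bahrami}, since the body
then moves in its own mean field, which acts differently on its different
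parts. The question matters because the proposed tests of this hypothesis
observe only the centre of mass \cite{Yang,Colin,GBUB,Zhong}.

Giulini and Gro{\ss}ardt \cite{GG} approached it through Di\'osi's
many-particle equation \cite{Diosi}. Assuming a product state and a large
particle number, they obtained
\begin{equation}\label{eq:eff}
\ii\hbar\partial_t\psi=\bigl(h+I*\abs{\psi}^2\bigr)\psi ,
\end{equation}
where $h$ is the centre-of-mass Hamiltonian without gravity, and $I$ is
one of
\begin{equation}\label{eq:kernels}
I_A(z)=-GM\!\int\!\frac{\rho(x)\,\D^3x}{\abs{z-x}},\qquad
I_B(z)=-G\!\iint\!\frac{\rho(x)\rho(x')\,\D^3x\,\D^3x'}{\abs{z+x-x'}} .
\end{equation}
Here $M$ is the mass of the body and $\rho$ its density relative to the
centre of mass. Scheme~A is meant for wide wave-functions; see also
\cite{Jaa,GG13}. Scheme~B results from averaging over the internal
motion, which is argued to be fast because binding forces far exceed
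gravity. No error estimate was given for either scheme. It was left open
in \cite{GG} where B begins to be the better one, with the suggestion
that it might be so everywhere.

Later work takes the separation as its starting point
\cite{Colin,GBUB,Zhong,Gro16,Gro17}. The most quantitative justification
we know is that of Yang et al.\ \cite{Yang}. For narrow wave packets of a
crystal they estimate the fluctuating part of the potential in an assumed
product state and find it small. They do not control the resulting
evolution, in which every error changes the gravitational field in turn.

In this paper we supply that control. Theorem~\ref{th:main} bounds the
distance between the exact centre-of-mass state and the solution of
scheme~B. For a body of size $L$ whose shape fluctuates by $\lambda$, the
error is of order $(\lambda/L)^2$ on the gravitational time scale,
uniformly in the particle number. Theorem~\ref{th:wide} answers the
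question left open in \cite{GG}: scheme~A is inferior even in the limit
for which it was designed. Theorem~\ref{th:dumbbell} shows that the usual
justification of scheme~B is insufficient, because rotation stays slow
however strong the binding is.

Several of our tools are familiar. Error bounds for product
approximations of \emph{linear} composite systems were given by Burghardt
et al.\ \cite{Burghardt}, who also found that observables can be more
accurate than the wave-function. The use of Hardy's inequality to control
Coulomb mean fields is standard; see, e.\,g., \cite{KP}. The idea that the
variance of the potential is the relevant quantity is present in
\cite{Yang}. What we add is a bound on the non-linear feedback that uses
only the approximate solution and keeps the error of second order.

\section{The many-particle equation and its solutions}
\label{sec:setting}
We consider $N+1\ge2$ point particles of masses $m_j$ at positions
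$x_j=c+r_j$, where $c$ is the centre of mass, so that $\sum_jm_jr_j=0$.
We write $X=(c,r)$, with $r$ standing for all internal variables. These
may include spins, and also auxiliary variables that purify a mixed
internal state. Such a state then gravitates through its density matrix.

Without gravity the Hamiltonian is $H_0=h+\Hi$. Here
$h=-\hbar^2\Delta_c/2M+U(c)$, where $U$ is zero or a harmonic trap, and
$\Hi$ is any self-adjoint operator on the internal space. The
many-particle equation \cite{Diosi,GG} is
\begin{equation}\label{eq:SN}
\ii\hbar\partial_t\Psi=\bigl(H_0+V[\Psi]\bigr)\Psi,\qquad
V[\Psi](X)=\int w(X,X')\,\abs{\Psi(X')}^2\,\D X',
\end{equation}
with the symmetric kernel
\begin{equation}\label{eq:w}
w(X,X')=\sum_lm_l\,\varphi_X(x'_l),\qquad
\varphi_X(y)=-G\sum_j\frac{m_j}{\abs{x_j-y}} .
\end{equation}
Thus $\varphi_X$ is the Newtonian potential of the configuration $X$.

Unmarked norms are $L^2$-norms. Hardy's inequality in the variable $c$
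gives
\begin{equation}\label{eq:hardy}
\bigl\Vert\,\abs{x_j-y}^{-1}Z\bigr\Vert\le2\norm{\nabla_cZ}
\qquad\text{for all }y .
\end{equation}
For normalised $Z$ the potential $V[Z]$ is therefore bounded by
$2GM^2\norm{\nabla_cZ}$, and the gravitational acceleration by
$4GM\norm{\nabla_cZ}^2$. Minkowski's inequality also yields
\begin{equation}\label{eq:stab}
\bigl\Vert(V[\Psi]-V[Z])Z\bigr\Vert\le
2GM^2\norm{\nabla_cZ}\,\bigl(\norm{\Psi}+\norm{Z}\bigr)\norm{\Psi-Z}.
\end{equation}
These bounds hold for \eqref{eq:eff} as well, because both kernels are
averages of translates of $-GM^2/\abs{z}$.

We fix a time interval $[0,t_*]$ and make two assumptions.
\begin{Assumption}
$\Psi$ solves the integral form of \eqref{eq:SN}, and $\Psi$ and
$\nabla_c\Psi$ are continuous in time. The initial state is a product
$\psi_0\otimes\chi_0$ of normalised factors.
\end{Assumption}
\begin{Assumption}
The mass density $\rho(t,x)=\langle\sum_jm_j\delta(x-r_j)\rangle$ of the
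unperturbed internal state $\chi(t)=e^{-\ii t\Hi/\hbar}\chi_0$ satisfies
\begin{equation}\label{eq:g}
g:=G\sup_{t,y}\int\frac{\rho(t,x)}{\abs{x-y}^2}\,\D^3x<\infty .
\end{equation}
\end{Assumption}
Both hold for any $t_*$ if the particles interact by Coulomb forces and
the initial energy is finite. Indeed, by \eqref{eq:hardy} the
non-linearity is locally Lipschitz on the energy space, and the conserved
energy controls the norm of that space, just as for the Hartree equation
\cite{Cazenave}. The bound \eqref{eq:g} is Hardy's inequality in $r_j$.
The potential $\Phi_\rho$ of $\rho$ is bounded and has Lipschitz constant
at most $g$.

We do not require $\chi$ to be stationary, so that $I_B$ may depend on
time. The density $\rho$ contains all particles, and no large-$N$
approximation is made. From now on $\psi$ solves \eqref{eq:eff} with
$I=I_B$ and $\psi(0)=\psi_0$. We put
\[
\Theta=\psi\otimes\chi,\qquad P_B=\vert\psi\rangle\langle\psi\vert,
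\qquad\gamma=\mathrm{Tr}_{\rm int}\vert\Psi\rangle\langle\Psi\vert .
\]

We shall repeatedly use Duhamel's estimate. If
$\ii\hbar\partial_t\eta=(H_0+v)\eta+f$ with $v$ real and bounded, and
$\eta(0)=0$, then $\hbar\norm{\eta(t)}\le\int_0^t\norm{f}\,\D t'$.
Together with \eqref{eq:stab} and Gr\"onwall's lemma it gives the
following \emph{stability property}. Suppose that $Z$ has the same initial
value as $\Psi$, that $\norm{Z}$ and $\norm{\nabla_cZ}$ stay bounded, and
that $Z$ solves \eqref{eq:SN} up to a residual of norm $\delta$. Then
$\norm{\Psi-Z}=O(\delta)$ on $[0,t_*]$.

\section{Fluctuations of the mass distribution}
Let $\E$ denote the mean with respect to $\abs{\Theta}^2\D X$, and $\Pi$
the mean over $r$ with weight $\abs{\chi}^2$ at fixed $c$. Both are
orthogonal projections in $L^2(\abs{\Theta}^2\D X)$, and $\Pi\E=\E$. For
functions of $X$ we use the norms
\[
\norm{F}_\Theta=\norm{F\Theta},\qquad
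\norm{F}_*=\sup_c\bigl(\Pi\abs{F}^2\bigr)^{1/2}\ \ge\ \norm{F}_\Theta .
\]
The potential of scheme~B is $W:=I_B*\abs{\psi}^2=\Pi V[\Theta]$. To
describe what it omits we introduce two operators, the first acting on
functions of $c$ only:
\begin{align}
\mathcal Uf&=(1-\Pi)\int w(\cdot,X')\,f(c')\,\abs{\Theta(X')}^2\D X',\\
KF&=(1-\E)\int w(\cdot,X')\,\bigl[(1-\E)F\bigr](X')\,
\abs{\Theta(X')}^2\D X' .
\end{align}
Then $V[\Theta]=W+u$ with $u=\mathcal U1$. The self-adjoint operator $K$
gives the linear response of the potential to a change of the state.

Four energies enter our estimate. With operator norms referring to
$\norm{\cdot}_\Theta$, they are the suprema over $[0,t_*]$ of
\begin{equation}\label{eq:params}
\begin{aligned}
S&=\max\{\norm{u}_*,\norm{\mathcal U}\},&
\Gamma&=\norm{K},\\
\Lambda&=M\sup_y\norm{(1-\E)\varphi(y)}_\Theta,\quad&
\Li&=M\sup_y\norm{(1-\Pi)\varphi(y)}_* .
\end{aligned}
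\end{equation}
None of them involves the unknown solution $\Psi$. Since
$(1-\Pi)K\Pi=\mathcal U(1-\E)\Pi$, taking the adjoint gives
\begin{equation}\label{eq:offdiag}
\norm{\Pi K(1-\Pi)}\le S .
\end{equation}

The small quantity will be $S$. To estimate it, we say that the
\emph{shape of the body fluctuates by at most $\lambda$} if
\begin{equation}\label{eq:lambda}
\Var_\chi\Bigl(\sum_jm_jf(r_j)\Bigr)\le M^2\lambda^2\sup\abs{\nabla f}^2
\end{equation}
for all bounded Lipschitz functions $f$ and all $t\le t_*$. We also
define lengths $L$ and $R$ by $L^2=GM/g$ and
$MR^4=\sup_t\int\abs{x}^4\rho$. A homogeneous ball has $L$ equal to its
radius divided by $\sqrt3$. Finally, let
$\norm{\psi}_{\mathcal F}=(2\pi)^{-3}\int\abs{\hat\psi}\,\D^3k$, where
$\hat\psi(k)=\int e^{-\ii k\cdot c}\psi\,\D^3c$.

\begin{Lemma}\label{lem:bounds}
The energies \eqref{eq:params} satisfy
\begin{align}
&S\le Mg\lambda,&&
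S\le2\pi GM^2R^2\sup_t\norm{\psi}_{\mathcal F}^2,\label{eq:Sbounds}\\
&\Gamma\le\Lambda\le2GM^2\sup_t\norm{\nabla\psi},&&
\Lambda,\,\Li\le GM^2/L .\label{eq:Lbounds}
\end{align}
\end{Lemma}
The proof is given in Appendix~\ref{app:bounds}.

\section{Error of the centre-of-mass equation}
\label{sec:main}
We can now state the main result. We write $\norm{\cdot}_1$ for the trace
norm of an operator and put $\tau=t/\hbar$, $\tau_*=t_*/\hbar$.

\begin{Theorem}\label{th:main}
Let $\kappa=\Lambda$, or let $\kappa$ be any number with
$\kappa>\Gamma+\Lambda S\tau_*e^{2\kappa\tau_*}$. Then for $t\le t_*$
\begin{align}
\min_\theta\norm{\Psi-e^{\ii\theta}\psi\otimes\chi}
&\le S\tau\,e^{2\kappa\tau},\label{eq:first}\\
\norm{\gamma-P_B}_1&\le4(S\tau)^2
\Bigl[1+\tfrac13(\Lambda+\Li)\tau\Bigr]e^{4\kappa\tau}.\label{eq:second}
\end{align}
\end{Theorem}

We begin the proof with \eqref{eq:first}. Multiplying $\Psi$ by a
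time-dependent phase, which does not affect $\gamma$, we remove the
constant $\E(V[\Psi]-V[\Theta])$ from the potential. The difference
$\eta=\Psi-\Theta$ then obeys
\begin{equation}\label{eq:eta}
\ii\hbar\partial_t\eta=(H_0+W+u+D)\eta+(u+D)\Theta,
\end{equation}
where $D=(1-\E)(V[\Psi]-V[\Theta])$ is the feedback of the error on the
field.

Put $\eps=\norm{\eta}$ and $\nu=\abs{\Psi}^2-\abs{\Theta}^2$, so that
$\int\abs{\nu}\le2\eps$. We have $D=\int\tilde w(\cdot,X')\nu(X')\,\D X'$
with $\tilde w(\cdot,X')=(1-\E)w(\cdot,X')$. By \eqref{eq:w},
\[
\norm{\tilde w(\cdot,X')}_\Theta\le\Lambda,\qquad
\norm{(1-\Pi)\tilde w(\cdot,X')}_*\le\Li
\]
for every $X'$. Hence
\begin{equation}\label{eq:Dcrude}
\norm{D}_\Theta\le2\Lambda\eps,\qquad
\norm{(1-\Pi)D}_*\le2\Li\eps .
\end{equation}
These bounds hold however concentrated the true mass distribution may
become.

For a finer estimate let $F=2\,\mathrm{Re}(\eta/\Theta)$ where
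$\Theta\neq0$, and $F=0$ elsewhere. Then
$\nu=F\abs{\Theta}^2+\abs{\eta}^2$ and $\norm{F}_\Theta\le2\eps$. As both
states are normalised, $\E F=-\eps^2$. Therefore
\begin{equation}\label{eq:Dfine}
D=KF+D_2,\qquad
D_2=\int\tilde w(\cdot,X')\bigl(\abs{\eta}^2-\eps^2\abs{\Theta}^2\bigr)\D X',
\qquad\norm{D_2}_\Theta\le2\Lambda\eps^2 .
\end{equation}
Duhamel's estimate for \eqref{eq:eta} now gives
\begin{equation}
\eps(\tau)\le\int_0^\tau
\bigl[S+2\min\{\Lambda,\Gamma+\Lambda\eps\}\,\eps\bigr]\D\tau' .
\end{equation}
As long as the minimum does not exceed $\kappa$, Gr\"onwall's lemma yields
$\eps\le S\tau e^{2\kappa\tau}$. For $\kappa=\Lambda$ this is always the
case. For the other choice of $\kappa$, the bound on $\eps$ implies the
strict inequality $\Gamma+\Lambda\eps<\kappa$, so by continuity it
persists up to $t_*$. This proves \eqref{eq:first}.

To gain a second power of $S$ we split
\[
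\eta=\xi\otimes\chi+\zeta,\qquad\xi=\langle\chi\vert\eta\rangle,
\]
where the scalar product is over $r$ only. Thus $\zeta(c,\cdot)$ is
orthogonal to $\chi$ for almost every $c$, and $\norm{\zeta}\le\eps$. The
mixed terms vanish under the partial trace, so that
$\gamma=\vert\psi+\xi\rangle\langle\psi+\xi\vert
+\mathrm{Tr}_{\rm int}\vert\zeta\rangle\langle\zeta\vert$. Since
$\norm{\psi+\xi}\le1$, it follows that
\begin{equation}\label{eq:trace}
\norm{\gamma-P_B}_1\le2\norm{\xi}+\eps^2 .
\end{equation}
Projecting \eqref{eq:eta} onto $\chi(t)$ and using $\Pi u=0$, we find
\begin{equation}\label{eq:xi}
\ii\hbar\partial_t\xi=(h+W+\Pi D)\xi+(\Pi D)\psi
+\bigl\langle\chi\big\vert\,[u+(1-\Pi)D]\,\zeta\bigr\rangle .
\end{equation}
By the Cauchy-Schwarz inequality in $r$ and \eqref{eq:Dcrude}, the last
term has norm at most $(S+2\Li\eps)\eps$.

It remains to estimate $(\Pi D)\psi$. We write $F=F_1+F_2$ with
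$F_1=2\,\mathrm{Re}(\xi/\psi)$ and $F_2=2\,\mathrm{Re}(\zeta/\Theta)$.
Orthogonality of $\zeta$ and $\chi$ means that $\Pi F_2=0$. Hence $F_2$
acts on the centre of mass only through the small block
\eqref{eq:offdiag} of $K$, and \eqref{eq:Dfine} gives
\[
\norm{(\Pi D)\psi}\le2\Gamma\norm{\xi}+2S\eps+2\Lambda\eps^2 .
\]
Duhamel's estimate for \eqref{eq:xi} thus reads
\[
\norm{\xi(\tau)}\le\int_0^\tau
\bigl[2\Gamma\norm{\xi}+3S\eps+2(\Lambda+\Li)\eps^2\bigr]\D\tau' .
\]
With $\eps\le S\tau e^{2\kappa\tau}$ and $\Gamma\le\kappa$, Gr\"onwall's
lemma gives
\[
\norm{\xi}\le S^2
\bigl[\tfrac32\tau^2+\tfrac23(\Lambda+\Li)\tau^3\bigr]e^{4\kappa\tau}.
\]
Inserting this into \eqref{eq:trace} proves \eqref{eq:second} and
completes the proof.

No other equation for a centre-of-mass wave-function can improve the power
of $\tau$ in \eqref{eq:second}. To see this, we use the familiar
short-time expansion of entanglement (compare \cite{Plodzien}). The
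integral equation gives
$e^{\ii\tau H_0}\Psi=\Theta_0-\ii\tau V[\Theta_0]\Theta_0+o(\tau)$, where
$\Theta_0=\Theta(0)$, and $e^{\ii\tau H_0}$ preserves Schmidt
coefficients. One minus the largest eigenvalue of $\gamma$ is the squared
distance of this vector from the product vectors. To first order in $\tau$
that distance is the norm of the component orthogonal to both $\psi_0$ and
$\chi_0$. Every pure state $P$ therefore satisfies
\begin{equation}\label{eq:lower}
\norm{\gamma-P}_1\ge2\bigl(1-\norm{\gamma}_{\rm op}\bigr)
=2(S_0\tau)^2+o(\tau^2),\qquad
S_0=\norm{(1-\E_c)u}_\Theta\big\vert_{t=0},
\end{equation}
where $\E_c$ is the mean over $c$ at fixed $r$. We show in
Appendix~\ref{app:bounds} that $S_0>0$ whenever $\psi_0$ vanishes nowhere.

\section{The approximation schemes compared}
\subsection{Bodies of well-defined shape}
\label{sec:shape}
Let $s=GM^2t/\hbar L$ be the time in gravitational units.
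Theorem~\ref{th:main} with $\kappa=\Lambda$ and Lemma~\ref{lem:bounds}
give
\begin{equation}\label{eq:apriori}
\norm{\gamma-P_B}_1\le4\Bigl(\frac{\lambda}{L}\Bigr)^2
s^2\Bigl(1+\frac{2s}{3}\Bigr)e^{4s}.
\end{equation}
This depends on the particle number and the internal dynamics only through
$\lambda$ and $L$. It is independent of the trap and of the width and form
of $\psi_0$. We describe three situations in which $\lambda$ is known.

First, let $\chi$ be a non-degenerate ground state with gap $\Delta$ of a
Hamiltonian with local potentials. For $F=\sum_jm_jf(r_j)$ the usual sum
rule gives
\[
\Delta\,\Var_\chi F\le\langle F\chi\vert(\Hi-E_0)F\chi\rangle
=\frac{\hbar^2}{2}\sum_j\frac{\langle\abs{\nabla_{x_j}F}^2\rangle}{m_j}.
\]
Here $\nabla_{x_j}F/m_j$ is $\nabla f(r_j)$ minus its mass-weighted
average over $j$, and dropping the average only increases the sum. Hence
\begin{equation}\label{eq:poincare}
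\Var_\chi\Bigl(\sum_jm_jf(r_j)\Bigr)\le
M\lambda^2\int\rho\,\abs{\nabla f}^2\,\D^3x
\end{equation}
with $\lambda^2=\hbar^2/2M\Delta$, which implies \eqref{eq:lambda}. The
small parameter is $\hbar^2/2ML^2\Delta$. This is a precise version of the
argument from time scales in \cite{GG}.

Second, consider a harmonic lattice at temperature $T$ whose internal
modes, including librations, all have frequencies at least $\Omega$. In
mass-weighted normal coordinates its positions are Gaussian with variances
at most
\begin{equation}
M\lambda^2=\frac{\hbar}{2\Omega}\coth\frac{\hbar\Omega}{2k_BT}.
\end{equation}
The Gaussian Poincar\'e inequality states that the variance of a function
is at most the largest variance of the coordinates times the mean squared
gradient \cite{BL}. This gives \eqref{eq:poincare} again.

Third, suppose that the point masses of each configuration $r$ can be
transported onto one fixed mass distribution with mass-weighted mean
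displacement $\ell(r)$. Then $\sum_jm_jf(r_j)$ differs from a constant by
at most $M\ell\sup\abs{\nabla f}$, so \eqref{eq:lambda} holds with
$\lambda^2=\sup_t\langle\ell^2\rangle$. This requires neither a gap nor
equilibrium. It covers, for instance, a spherical drop or a rotating ball.

As an illustration take a ball of $10^{10}\,$u with uniform mean density
$2200\,\mathrm{kg\,m^{-3}}$, and assume $\lambda=0.2\,$nm, about one atomic
spacing. Then $L\approx70\,$nm and $\hbar L/GM^2\approx400\,$s. The bound
\eqref{eq:apriori} stays below $10^{-5}$ for the first $100\,$s.

\subsection{Wide wave-functions}
In this subsection $U=0$. Let $P_A$ and $P_0$ be the projectors onto the
solutions of \eqref{eq:eff} with the kernels $I_A$ and
$I_0(z)=-GM^2/\abs{z}$. We fix $\psi_0$ and let the body shrink. No
rigidity is needed, because a wide packet exerts only weak tidal forces.
This is the content of the second bound in \eqref{eq:Sbounds}.

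\begin{Theorem}\label{th:wide}
Let $\psi_0\in H^2(\mathbb R^3)$. Consider any family of bodies of mass
$M$ with stationary densities $R^{-3}\rho_1(x/R)$, where $\rho_1$ is
spherically symmetric, satisfies \eqref{eq:g}, and has
$\int\abs{x}^4\rho_1=M$. As $R\to0$, in trace norm and uniformly on
$[0,t_*]$,
\begin{equation}
\begin{aligned}
\gamma-P_B&=O(R^3),\\
\gamma-P_A&=R^2Y(t)+O(R^3),\\
\gamma-P_0&=2R^2Y(t)+O(R^3).
\end{aligned}
\end{equation}
The operator $Y(t)$ is independent of $R$ and is non-zero for all
sufficiently small $t>0$.
\end{Theorem}
The proof is in Appendix~\ref{app:wide}. It shows that the leading
finite-size correction is the repulsive contact potential
$\frac{4\pi}{3}GM\bigl(\int\abs{x}^2\rho\bigr)\abs{\psi}^2$. One half of
it comes from the extent of the source, and the other from the extent of
the body on which the field acts. Scheme~A contains only the first half.

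For short times B is superior at every ratio of size to width. Take the
Gaussian $\psi_0\propto e^{-c^2/2a^2}$ and any body. By \eqref{eq:second}
the error of B is $O(t^2)$, whereas
\[
\norm{P_A-P_B}_1=\tau\,
\bigl\Vert\bigl[(I_A-I_B)*\abs{\psi_0}^2,\,P_B(0)\bigr]\bigr\Vert_1+o(\tau).
\]
The commutator vanishes only if $I_A=I_B$, that is, if
$\hat\rho\,(M-\overline{\hat\rho})\equiv0$. This would force $\hat\rho=M$
near $k=0$ and hence a point mass.

The critical mass of \cite{GG}, defined by $\ddot Q(0)=0$ for
$Q=\langle c^2\rangle$, can even be found exactly. Since $\Hi$ commutes
with $c$, the virial identity for \eqref{eq:SN} is
$\ddot Q=2\hbar^2\norm{\nabla_c\Psi}^2/M^2-(2/M)\langle c\cdot\nabla_cV\rangle$.
At $t=0$ we may replace $V$ by $\Pi V=W$. For the Gaussian, Parseval's
identity gives
$\langle c\cdot\nabla W\rangle
=2\pi Ga^2(2\pi)^{-3}\int\abs{\hat\rho}^2e^{-k^2a^2/2}\D^3k$. For every
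body, and without approximation, we thus obtain
\begin{equation}\label{eq:crit}
M_{\rm crit}^3=\sqrt{\frac\pi2}\,\frac{3\hbar^2}{Gaf},\qquad
f=\frac1{M^2}\iint\rho(x)\rho(x')\,e^{-\abs{x-x'}^2/2a^2}\,\D^3x\,\D^3x' .
\end{equation}
This is the value predicted by scheme~B, which was evaluated for a solid
sphere in \cite{Gro16}. For a thin shell of radius $R$ it gives
$f=(a^2/2R^2)(1-e^{-2R^2/a^2})$.\footnote{The preprint version of
\cite{GG} prints a different expression, which expands as
$1-2R^2/a^2+\dots$. Ours expands as $1-R^2/a^2+\dots$, which is twice the
correction in their result $e^{-R^2/2a^2}$ for scheme~A.}

\subsection{Narrow wave-functions}
For a narrow packet the rate $GM^2/\hbar L$ in \eqref{eq:apriori} is much
larger than the rate of any observable effect. The second choice of
$\kappa$ in Theorem~\ref{th:main} removes it from the exponent. Let $\rho$
be stationary and bounded, and let \eqref{eq:poincare} hold. Denote the
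largest eigenvalue of $I_B''(0)$ by $M\omega_{\rm SN}^2$, and put
$\sigma^2=\sup_t\E\abs{c-\E c}^2$. We show in Appendix~\ref{app:bounds}
that
\begin{equation}\label{eq:narrow}
\Gamma\le M\omega_{\rm SN}^2\sigma^2+4\pi GM\lambda^2\sup\rho .
\end{equation}
For given $\rho$, $\psi_0$ and $t_*$, every
$\kappa>M\omega_{\rm SN}^2\sigma^2$ is therefore admissible once $\lambda$
is small enough. At the ground-state width of an isotropic trap of
frequency $\omega_c$, this threshold corresponds to the rate
$3\omega_{\rm SN}^2/2\omega_c$. That is the order of the frequency shift
sought in \cite{Yang,GBUB}.

\section{Freely rotating bodies}
The gap of a free body is set by its rotations and is typically of order
$\hbar^2/ML^2$. The first criterion of section~\ref{sec:shape} then gives
no small parameter. We now show that scheme~B can really fail for this
reason.

Consider two particles of mass $M/2$ at $c\pm r$, bound at $\abs{r}\approx
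R$. We measure lengths in units of $R$ and the time $s$ in units of $\hbar
R/GM^2$, and put $\beta=\hbar^2/GM^3R$. For the bond we take a Kratzer
potential of stiffness $q\ge2$:
\begin{equation}
H_0=\beta\Bigl[-\tfrac12\Delta_c-\tfrac12\Delta_r
+q(q+1)\Bigl(\frac1{2\abs{r}^2}-\frac1{\abs{r}}\Bigr)\Bigr].
\end{equation}
The internal ground state is $\chi_q\propto\abs{r}^qe^{-q\abs{r}}$, with
energy $-\beta q^2/2$. As $q\to\infty$, the binding energy and the
vibrational frequency both become infinitely large on the gravitational
scale. The density tends to that of the hollow sphere studied in
\cite{GG}.

Let $\Psi_q$ solve \eqref{eq:SN} with initial value $\psi_0\otimes\chi_q$,
where $\psi_0$ is Gaussian, and let $\gamma_q$ be its centre-of-mass
state. We compare $\Psi_q$ with the solution $\phi(s;c,n)$ on $\mathbb
R^3\times S^2$ of
\begin{equation}\label{eq:rotor}
\ii\partial_s\phi=-\tfrac\beta2(\Delta_c+\Delta_n)\phi+V[\phi]\phi,
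\qquad\phi(0;c,n)=\psi_0(c).
\end{equation}
Here $V[\phi]$ is formed with the particles at $c\pm n$, and the measure
$\D n$ is normalised.

\begin{Theorem}\label{th:dumbbell}
(a) For fixed $\beta>0$, uniformly on bounded time intervals,
\[
\bigl\Vert\Psi_q-e^{\ii\beta q^2s/2}\phi(s;c,r/\abs{r})\,\chi_q\bigr\Vert
=O(q^{-1/2}).
\]
(b) For every $\beta>0$ and all sufficiently small $s>0$, the trace-norm
distance of $\gamma_q(s)$ from the pure states has a positive limit as
$q\to\infty$.

\noindent
(c) For every $\delta>0$ there are $\beta$ and $s$ for which this limit
exceeds $2-\delta$.
\end{Theorem}
The proof is in Appendix~\ref{app:dumbbell}. Since $2$ is the largest
possible distance, every equation of the form \eqref{eq:eff} can fail
almost completely for an arbitrarily stiff body. By \eqref{eq:apriori}, a
body with the same mean density and small $\lambda$ does obey scheme~B. The
mean density and the strength of the binding therefore do not decide
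whether the centre of mass separates.

\section{Conclusions and outlook}
Scheme~B is a controlled approximation to the many-particle dynamics
whenever the mass distribution fluctuates little, or the wave packet is
much wider than the body. Its error is of second order in the fluctuation,
and it reproduces the critical mass exactly. Scheme~A misses half of the
leading effect that it was introduced to describe. For a non-spherical
body with uncertain orientation neither scheme need apply. For the
dumbbell, \eqref{eq:rotor} takes their place.

Our bounds have limits. They grow exponentially in time, and they say
nothing once $St/\hbar$ is of order one. For macroscopic mirrors such as
those of \cite{Yang}, the estimate $S\le Mg\lambda$ is too weak to exclude
this. A proof for that regime would presumably have to include the static
self-compression of the body in $\chi$. It also remains to derive the
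analogue of \eqref{eq:rotor} for a general rigid body.

\appendix
\section{Bounds on the fluctuations}
\label{app:bounds}
We first prove Lemma~\ref{lem:bounds}. Averaging over $r'$ gives
\[
\mathcal Uf=\int\D^3c'\,\abs{\psi(c')}^2f(c')\,
(1-\Pi)\sum_jm_j\Phi_\rho(c-c'+r_j).
\]
As $\Phi_\rho$ has Lipschitz constant at most $g$, \eqref{eq:lambda} and
Minkowski's inequality yield
$\norm{\mathcal Uf}_*\le Mg\lambda\,\E\abs{f}$. Hence $S\le Mg\lambda$.

The Fourier transform of $\mathcal Uf$ in $c$ is that of $\abs{\psi}^2f$
multiplied by
\[
-\frac{4\pi G}{k^2}\,\hat\rho(k)\,
(1-\Pi)\sum_jm_j\bigl(e^{\ii k\cdot r_j}-1-\ii k\cdot r_j\bigr).
\]
We were free to subtract the two terms because $\sum_jm_jr_j=0$ and
$1-\Pi$ annihilates constants. The sum is bounded by
$\frac12k^2\sum_jm_jr_j^2$, whose root mean square is at most
$\frac12k^2MR^2$. The multiplier thus has norm at most $\mu=2\pi GM^2R^2$
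in $L^2(\abs{\chi}^2\D r)$. Fourier inversion gives
$\norm{u}_*\le\mu\norm{\psi}_{\mathcal F}^2$. Plancherel's theorem gives
$\norm{\mathcal Uf}_\Theta\le\mu\sup\abs{\psi}^2\,\norm{f}_\Theta$. As
$\sup\abs{\psi}\le\norm{\psi}_{\mathcal F}$, \eqref{eq:Sbounds} follows.

For \eqref{eq:Lbounds}, note that $K$ is the operator with kernel $\tilde
w$ composed with $1-\E$. The Hilbert-Schmidt norm of the former is at most
$\Lambda$, so $\Gamma\le\Lambda$. The bound in terms of $\nabla\psi$
follows from \eqref{eq:hardy}. Finally,
$\varphi_X(y)^2\le G^2M\sum_jm_j\abs{x_j-y}^{-2}$ implies
$\Pi\varphi(y)^2\le GMg=(GM/L)^2$, which bounds both $\Lambda$ and $\Li$.

Next we prove \eqref{eq:narrow}. For a real function $f$ on $\mathbb R^3$
let $\bar f(c)=\int\rho(x)f(c+x)\,\D^3x$. For any unit vector $n$, the
Cauchy-Schwarz inequality in Fourier space gives
\[
\abs{n\cdot\nabla\bar f}^2\le\norm{\nabla f}^2
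\int\frac{\D^3k}{(2\pi)^3}\,\abs{\hat\rho}^2\frac{(n\cdot k)^2}{k^2}
=\norm{\nabla f}^2\,\frac{I_B''(0)(n,n)}{4\pi G}.
\]
The variance of $\sum_jm_jf(x_j)$ in $\Theta$ is the variance of $\bar
f(c)$ plus the mean internal variance. The former is at most
$\sigma^2\sup\abs{\nabla\bar f}^2$, and the latter is bounded by
\eqref{eq:poincare}. The total is at most
$\Gamma'\norm{\nabla f}^2/4\pi G$, where $\Gamma'$ is the right-hand side
of \eqref{eq:narrow}.

Now take a real $F$ with $\E F=0$. Let $f$ be the Newtonian potential of
the signed density $\E[F\sum_jm_j\delta(x-x_j)]$, which lies in $L^1\cap
L^2$. Then $KF=(1-\E)\sum_jm_jf(x_j)$, and Poisson's equation gives
$\norm{\nabla f}^2/4\pi G=-\E(F\,KF)$. Thus
$\norm{KF}_\Theta^2\le\Gamma'\norm{F}_\Theta\norm{KF}_\Theta$, which is
the claim.

Lastly, suppose that $\psi_0$ vanishes nowhere and that $S_0=0$ in
\eqref{eq:lower}. Then $V[\Theta_0]-W$ is independent of $c$ for almost
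every $r$. It tends to zero as $c\to\infty$, so it vanishes. Taking the
Fourier transform in $c$ shows that $\sum_jm_je^{\ii k\cdot r_j}$ is
independent of $r$ for small $k$, and by analyticity for all $k$. Then
$\rho$ consists of point masses, which contradicts \eqref{eq:g}.

\section{Expansion for wide wave-functions}
\label{app:wide}
We prove Theorem~\ref{th:wide}. Constants $C$ are independent of $R$.
Label the kernels $I_0,I_A,I_B$ by $p=0,1,2$, so that
$\hat I_p=-4\pi GM^2k^{-2}(\hat\rho/M)^p$. Hardy's inequality bounds
$I_p*(\bar f_1f_2)$ and its gradient uniformly by
$C\norm{f_1}_{H^1}\norm{f_2}_{H^1}$. Its Laplacian obeys the same bound in
$L^2$, since $H^1\subset L^4$. Using $H^2\subset L^\infty$ we obtain
\begin{equation}\label{eq:trilinear}
\bigl\Vert\bigl(I_p*(\bar f_1f_2)\bigr)f_3\bigr\Vert_{H^2}
\le C\norm{f_1}_{H^1}\norm{f_2}_{H^1}\norm{f_3}_{H^2}.
\end{equation}
Energy conservation and \eqref{eq:hardy} bound the solutions $\psi^{(p)}$
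in $H^1$, uniformly in $R$. By \eqref{eq:trilinear} and Gr\"onwall's lemma
they are uniformly bounded in $H^2$ on $[0,t_*]$, and hence in
$\norm{\cdot}_{\mathcal F}$.

Lemma~\ref{lem:bounds} now gives $S\le CR^2$, $\Lambda\le C$ and $\Li\le
C/R$. Theorem~\ref{th:main} with $\kappa=\Lambda$ yields
$\gamma-P_B=O(R^3)$.

To compare the three kernels, we expand $\hat\rho(k)=\int\rho(x)
\sin(\abs{k}\abs{x})/(\abs{k}\abs{x})\,\D^3x$. For all $k$ this gives
\[
\bigl\vert\hat I_p-\hat I_0-pR^2b\bigr\vert\le Ck^2R^4,\qquad
b=\frac{2\pi}{3}GM\int\abs{x}^2\rho_1\,\D^3x>0 .
\]
Write $\phi=\psi^{(0)}$, and let $y$ solve the linear equation
\[
\ii\hbar\partial_ty=\bigl(h+I_0*\abs{\phi}^2\bigr)y
+\bigl(I_0*2\,\mathrm{Re}(\bar\phi y)\bigr)\phi+b\abs{\phi}^2\phi,
\qquad y(0)=0 .
\]
By \eqref{eq:trilinear}, and because $H^2$ is an algebra, $y$ is
continuous in $H^2$. Put $Z=\phi+pR^2y$. Then, in $L^2$,
\[
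\bigl((I_p-I_0)*\abs{Z}^2\bigr)Z=pR^2b\abs{\phi}^2\phi+O(R^4).
\]
The terms of $(I_0*\abs{Z}^2)Z$ that are non-linear in $y$ are also
$O(R^4)$. Hence $Z$ solves the equation with kernel $I_p$ up to $O(R^4)$,
and the stability property gives $\psi^{(p)}=\phi+pR^2y+O(R^4)$. The
corresponding projector is $P_0+pR^2Y+O(R^4)$, where
$Y=\vert y\rangle\langle\phi\vert+\vert\phi\rangle\langle y\vert$. This
proves the remaining two expansions.

For small times, $Y=-\ii b\tau\,[\abs{\psi_0}^2,P_0(0)]+o(\tau)$. The
commutator vanishes only if $\abs{\psi_0}$ is constant wherever it is
non-zero. That is impossible for a continuous normalised function on
$\mathbb R^3$.

\section{The stiff dumbbell}
\label{app:dumbbell}
We prove Theorem~\ref{th:dumbbell}. The Kratzer Hamiltonian has form domain
$H^1$, so $\Psi_q$ exists globally, as explained in
section~\ref{sec:setting}.

Equation \eqref{eq:rotor} has a global solution in $H^2(\mathbb R^3\times
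S^2)$. Indeed, $V[\phi]=\frac12\sum_\pm\Phi(c\pm n)$, where $\Phi$ is the
potential of the mean mass density. As in Appendix~\ref{app:wide},
$\sup\abs{\Phi}$, $\sup\abs{\nabla\Phi}$ and $\norm{\nabla^2\Phi}$ are
bounded by $C\norm{\phi}_{H^1}^2$. Moreover,
$\int\D n\,\sup_c\abs{\phi}^2\le C\norm{\phi}_{H^2}^2$. Hence
$\norm{V[\phi]\phi}_{H^2}\le C\norm{\phi}_{H^1}^2\norm{\phi}_{H^2}$, and
likewise for differences. Energy conservation bounds $\norm{\phi}_{H^1}$,
and the claim follows.

(a) Let $Z$ be the comparison function in the theorem. Its residual in
\eqref{eq:SN} has norm at most
\[
\tfrac\beta2\norm{\Delta_n\phi}\,\norm{(\abs{r}^{-2}-1)\chi_q}
+\norm{(V[Z]-V[\phi])Z}.
\]
In passing from $V[\phi]$ to $V[Z]$, each test particle is displaced by
$\bigl\vert\abs{r}-1\bigr\vert$ and each source particle by
$\bigl\vert\abs{r'}-1\bigr\vert$. By the bound on the acceleration after
\eqref{eq:hardy}, the second term is therefore at most
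$8\norm{\nabla_c\phi}^2\norm{(\abs{r}-1)\chi_q}$.

In the state $\chi_q$ the variable $\abs{r}$ has a Gamma distribution with
shape $2q+3$ and rate $2q$. Its moments of orders $1$, $2$, $-2$ and $-4$
are all $1+O(1/q)$. Both norms involving $\chi_q$ are thus $O(q^{-1/2})$.
The constant in the stability property does not depend on $\Hi$, so (a)
follows. In particular, $\gamma_q$ converges in trace norm to the
centre-of-mass state of $\phi$.

(b) Let $V_0=V[\phi(0)]$, and let $\Phi_0$ be the corresponding Newtonian
potential. It is the convolution of a Gaussian with the potential of the
unit shell, and hence real-analytic. For $n\neq\pm n'$ the function
\[
J(c)=V_0(c,n)-V_0(c,n')
\]
has Fourier transform $\hat\Phi_0(k)(\cos k\cdot n-\cos k\cdot n')
\not\equiv0$ and vanishes at infinity. It is therefore not constant. Thus
$V_0$ is not the sum of a function of $c$ and a function of $n$, which
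means that $S_0>0$ for \eqref{eq:rotor}. The derivation of
\eqref{eq:lower} applies to \eqref{eq:rotor} without change and gives (b).

(c) The function $Z=e^{-\ii sV_0}\psi_0$ has $V[Z]=V_0$. It therefore
solves \eqref{eq:rotor} up to a residual $O(\beta)$ on bounded time
intervals. By stability, $\phi(s)\to Z(s)$ as $\beta\to0$. The
centre-of-mass state of $Z$ has purity
\[
\iint\D n\,\D n'\,
\Bigl\vert\int\abs{\psi_0(c)}^2e^{\ii sJ(c)}\,\D^3c\Bigr\vert^2 .
\]
For $n\neq\pm n'$ the function $J$ is analytic and non-constant, so its
gradient vanishes only on a null set. The distribution of $J$ under
$\abs{\psi_0}^2\D^3c$ is then absolutely continuous. By the
Riemann-Lebesgue lemma and dominated convergence, the purity tends to zero
as $s\to\infty$. Every state $\gamma$ and pure state $P$ satisfy
$\norm{\gamma-P}_1\ge2-2(\mathrm{Tr}\,\gamma^2)^{1/2}$. Choosing first $s$
large and then $\beta$ small proves (c).

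\end{document}
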